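\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\def\kk{{\cal K}}
\def\epsilon{\varepsilon}
\def\leq{\leqslant}
\def\geq{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Norm attaining perturbations of the identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A short proof is given of Shkarin's theorem that $I+T$ attains its
norm whenever $\|I+T\|>1$ and $T$ is a compact operator on a subspace
or a quotient of an $\ell_p$-sum of finite dimensional spaces,
$1<p<\infty$. For a subspace, the reason is that
$\|x+Tx\|^p-\|x\|^p$ is weakly continuous on the unit ball. Quotients
are handled by taking an infimum. The accompanying rank one
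counterexample on a reflexive space is obtained from a one-line
formula for an equivalent norm on $\ell_2$.
\end{abstract}

{\small
\noindent{\bf MSC:} \ 47A30, 47A10, 46B20

\noindent{\bf Keywords:} \ Norm attaining operators, compact
perturbations, renorming, pseudospectrum}

\section{Introduction}

The scalar field $\K$ may be $\R$ or $\C$, and subspaces are always
closed. For Banach spaces $X$ and $Y$, the symbols $L(X,Y)$ and
$\kk(X,Y)$ mean the bounded and the compact operators from $X$ to
$Y$; we drop $Y$ when $Y=X$. By an {\it $\ell_p$-sum} we mean a space
$Z=(\bigoplus_{\alpha\in\Lambda}Z_\alpha)_p$, normed by
$\|z\|^p=\sum_\alpha\|z_\alpha\|^p$, where $1<p<\infty$, the set
$\Lambda$ is arbitrary and each $Z_\alpha$ is finite dimensional.
Such a space is reflexive.

An operator $S$ {\it attains its norm} if $\|Sx\|=\|S\|$ for some unit
vector $x$. A compact operator on a reflexive space does so by the
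Weierstrass theorem, since $\|Sx\|$ is then a weakly continuous
function on the weakly compact unit ball. For $S=I+T$ with $T$
compact, this continuity is lost.

Operators of the latter form arise in the study of pseudospectra. For
an operator $T$ on a complex Banach space and $\epsilon>0$, one asks
whether
\begin{equation}\label{ps}
\{z\in\C:\|(T-zI)^{-1}\|\geq\epsilon^{-1}\}
=\bigcup_{\|A\|\leq\epsilon}\sigma(T+A),
\end{equation}
the resolvent norm being read as $\infty$ on the spectrum $\sigma(T)$.
Shargorodsky \cite{Sha} asked if this is so for compact operators on
reflexive spaces. Shkarin \cite{Shk} reduced the question to norm
attainment and proved two main results, one positive and one negative.
Our purpose is to simplify the proofs of both. We state the positive
one in a form which contains subspaces and quotients at once.

\begin{theorem}\label{main}
Let $N\subseteq Y$ be subspaces of an $\ell_p$-sum and $X=Y/N$. If
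$T\in\kk(X)$ and $\|I+T\|>1$, then $I+T$ attains its norm.
\end{theorem}

Results of this type go back to Kover \cite{Kov} for Hilbert spaces
and to Khatskevich, Ostrovskii and Shulman \cite{KOS} for
$\ell_p$-sums. The proof in \cite{Shk} splits a maximizing sequence
into its weak limit and a weakly null remainder, and does the same
with the image of the sequence. One argument shows that the limit is
extremal, a second that it is non-zero, and quotients are then reached
by duality. The shortest other route we know combines
\cite[Proposition~3.9]{JMR}, \cite[Proposition~2.4]{AGPT} and
\cite[Proposition~2.3]{GMPZ}, which are the same three steps. See
\cite{PT,GP,HK} for related uses of maximizing sequences, and
\cite{HK} for an approach through $M$-ideals.

We use none of these three steps. Instead we restore the Weierstrass
argument by maximizing
$$
\|x+Tx\|^p-\|x\|^p.
$$
On the unit sphere this is the same problem. But every coordinate
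which $Tx$ leaves untouched now cancels, and weak continuity returns.

The positive result has an abstract version
\cite[Theorem~1.6]{Shk}, which we also prove. It rests on the
following notion, the reflexive case of property $(m_p)$ of Kalton and
Werner \cite{KW}.

\medskip
{\bf Definition 1.} \ For $1<p<\infty$, a {\it $p$-space} is a
reflexive Banach space in which
$\|x+u_n\|^p=\|x\|^p+\|u_n\|^p+o(1)$ for each vector $x$ and each
weakly null sequence $\{u_n\}$.
\medskip

In \cite{Shk} the condition is written with $p$-th roots. The two
forms agree because $\{u_n\}$ is bounded.

\begin{theorem}\label{pq}
Suppose that $X$ is a $p$-space, $Y$ is a $q$-space and
$1<p\leq q<\infty$. If $J\in L(X,Y)$, $T\in\kk(X,Y)$ and
$\|J+T\|>\|J\|$, then $J+T$ attains its norm.
\end{theorem}

The negative result \cite[Proposition~1.10]{Shk} says that reflexivity
alone is not enough. It is the case $z=1$ of the next theorem.

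\begin{theorem}\label{ex}
The formula
\begin{equation}\label{norm}
\|x\|=\max\biggl\{\sum_{n=1}^\infty\frac{|x_n|}{n},\ \
|x_2|+\Bigl(\sum_{n=3}^\infty|x_n|^2\Bigr)^{1/2}\biggr\}
\end{equation}
defines an equivalent norm on $\ell_2$. The rank one operator
$Tx=(0,x_1,0,0,\dots)$ satisfies $T^2=0$. In this norm, for every
scalar $z\neq0$, we have $\|T+zI\|=1+|z|$, and $T+zI$ does not attain
its norm.
\end{theorem}

The norm in \cite{Shk} is given implicitly, by an absolutely convex
hull of three weakly compact sets. Two lemmas on such hulls are needed
to see that the infimum defining the norm is a minimum, and two more
to evaluate the norm on test vectors and to estimate the operator.
With (\ref{norm}), the triangle inequality and substitution suffice.
Ostrovskii \cite{Ost} had earlier renormed every infinite dimensional
space so that a projection onto a hyperplane fails to attain its norm.
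(We know \cite{KOS,Ost} through the account in \cite{JMR}, which also
has rank one examples for operators between two different spaces.)

For completeness we derive the consequences for pseudospectra. The
first is \cite[Theorem~1.5]{Shk}.

\begin{corollary}\label{yes}
Every bounded operator on a complex $\ell_p$-sum satisfies
$(\ref{ps})$ for all $\epsilon>0$.
\end{corollary}

\begin{corollary}\label{no}
If $\K=\C$, the operator of Theorem~$\ref{ex}$ violates $(\ref{ps})$
for all $\epsilon>0$.
\end{corollary}

In \cite{Shk}, failure for all $\epsilon$ is obtained on $c_0$ and
$\ell_1$, while the reflexive rank one example is shown to fail for
$\epsilon=1/2$.

\section{Operators on $\ell_p$-sums and on $p$-spaces}

We begin with two observations. The first justifies the change of the
function to be maximized, and the second is the cancellation.

\begin{lemma}\label{max}
Let $S$ be a bounded operator between Banach spaces and
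$0\leq a<\|S\|$. If the function $F(x)=\|Sx\|^p-a^p\|x\|^p$ has a
maximum on the closed unit ball, then $S$ attains its norm.
\end{lemma}

\begin{proof}
The supremum of $F$ on the unit sphere is $m=\|S\|^p-a^p>0$. So a
point of maximum $x$ satisfies $m\leq F(x)\leq m\|x\|^p\leq m$. Hence
$\|x\|=1$ and $\|Sx\|=\|S\|$.
\end{proof}

\begin{lemma}\label{cont}
Let $Z$ be an $\ell_p$-sum with its norm topology, and let
$B\subset Z$ be a bounded set with its weak topology. Then
$\Phi(y,w)=\|y+w\|^p-\|y\|^p$ is continuous on $B\times Z$.
\end{lemma}

\begin{proof}
If $w$ vanishes outside a finite set $C\subseteq\Lambda$, then
$$
\Phi(y,w)=\sum_{\alpha\in C}
\bigl(\|y_\alpha+w_\alpha\|^p-\|y_\alpha\|^p\bigr),
$$
which is weakly continuous in $y$ because the $Z_\alpha$ are finite
dimensional. Such $w$ are dense in $Z$. Moreover
$\Phi(\cdot,w')\to\Phi(\cdot,w)$ uniformly on $B$ as $w'\to w$ in $Z$,
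since $t^p$ is uniformly continuous on bounded intervals. Thus every
$\Phi(\cdot,w)$ is continuous, and the same uniform convergence gives
joint continuity.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $B$ be the closed unit ball of $Y$ with the weak topology. It is
compact, and compact operators on $Y$ are weak-to-norm continuous on
it. If $X=Y$, the function $\|y+Ty\|^p-\|y\|^p=\Phi(y,Ty)$ is
therefore continuous on $B$. It has a maximum, and Lemma~\ref{max}
finishes the proof.

In general, let $\pi:Y\to X$ be the quotient map and $S=(I+T)\pi$, so
that $\|S\|=\|I+T\|>1$. By the definition of the quotient norm,
$$
F(y)=\|Sy\|^p-\|y\|^p=\inf\{\Phi(y,w):w\in Y,\ \pi w=T\pi y\}.
$$
Since $\Phi$ is continuous and $\pi$ is open, the set
$V_t=\{(y,\pi w):y\in B,\ w\in Y,\ \Phi(y,w)<t\}$ is open in
$B\times X$ for each $t\in\R$. Hence
$\{y\in B:F(y)<t\}=\{y\in B:(y,T\pi y)\in V_t\}$ is open. So $F$ is
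upper semicontinuous and has a maximum on $B$. By Lemma~\ref{max}, $S$
attains its norm at some $y$. As $\|\pi y\|\leq1$, the operator $I+T$
attains its norm at $\pi y$. \qed

\subsection{Proof of Theorem~\ref{pq}}

Take $S=J+T$ and $a=\|J\|$ in Lemma~\ref{max}. Let $x\in X$ and let
$\{u_n\}$ be weakly null. Then $\{Su_n\}$ is weakly null, and
$\|Su_n\|\leq a\|u_n\|+o(1)$ because $T$ is compact. Since
$p/q\leq1$,
\begin{align*}
F(x+u_n)&=(\|Sx\|^q+\|Su_n\|^q)^{p/q}-a^p(\|x\|^p+\|u_n\|^p)+o(1)\\
&\leq F(x)+\|Su_n\|^p-a^p\|u_n\|^p+o(1)\leq F(x)+o(1).
\end{align*}
Thus $F$ is weakly sequentially upper semicontinuous. The closed unit
ball of $X$ is weakly sequentially compact, so $F$ has a maximum on
it. \qed

\section{A rank one example}

We write $\{e_n\}$ for the standard basis of $\ell_2$, $\|\cdot\|_2$
for its usual norm and $\|\cdot\|$ for (\ref{norm}).

\subsection{Proof of Theorem~\ref{ex}}

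Both entries of the maximum in (\ref{norm}) are seminorms. Each is at
most $\sqrt2\,\|x\|_2$ by the Cauchy--Schwarz inequality, and their
sum is at least $\|x\|_2$. So $\|\cdot\|$ is an equivalent norm.
Plainly $Tx=x_1e_2$, $T^2=0$ and $\|e_1\|=\|e_2\|=1$.

If $x$ is not a multiple of $e_1$, then
$\|Tx\|=|x_1|<\sum_n|x_n|/n\leq\|x\|$, and therefore
\begin{equation}\label{strict}
\|(T+zI)x\|<(1+|z|)\|x\|.
\end{equation}
Since $\|(T+zI)e_1\|=\max\{|z|+\frac12,1\}<1+|z|$, inequality
(\ref{strict}) holds for all $x\neq0$. On the other hand, for
$n\geq3$,
$$
\|e_1+e_n\|=1+\frac1n\quad\text{and}\quad
\|(T+zI)(e_1+e_n)\|=\|ze_1+e_2+ze_n\|\geq1+|z|.
$$
Hence $\|T+zI\|=1+|z|$, and by (\ref{strict}) this value is not
attained. \qed

\section{Proof of Corollaries~\ref{yes} and~\ref{no}}

In this section $\K=\C$ and $R=(T-zI)^{-1}$ for $z\notin\sigma(T)$.

\subsection{Proof of Corollary~\ref{yes}}

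The Neumann series gives the inclusion $\supseteq$ in (\ref{ps}), and
$\sigma(T)$ lies in both sides. Since $T-A-zI=(I-AR)(T-zI)$, it is
enough to find $A$ such that $\|A\|\leq\|R\|^{-1}$ and $I-AR$ is not
invertible. This is essentially the $V$-property of \cite{KOS}, and we
verify it for any non-zero operator $R$ on the $\ell_p$-sum $Z$. We
may assume that $\|R\|=1$. If $R$ attains its norm at $x$, the
Hahn--Banach theorem gives a rank one contraction $A$ with $ARx=x$.

Suppose that $R$ does not attain its norm. By Lemma~\ref{cont},
$\Phi(u_n,x)\to\Phi(0,x)=\|x\|^p$ for weakly null $\{u_n\}$, so $Z$ is
a $p$-space. If a projection $Q$ deletes finitely many coordinates,
then $R-QRQ$ has finite rank, and Theorem~\ref{pq} forces $\|QRQ\|=1$.
We can thus choose inductively the coordinate projections $P_n$ of
pairwise disjoint finite subsets of $\Lambda$, and unit vectors
$x_n\in P_nZ$, so that $r_n=\|P_nRx_n\|\to1$. Take rank one
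contractions $A_n$ on $P_nZ$ with $A_nP_nRx_n=r_nx_n$. Then
$Ax=\sum_nA_nP_nx$ defines a contraction, and
$$
\|ARx_n-r_nx_n\|=\|A(I-P_n)Rx_n\|\leq(1-r_n^p)^{1/p}\to0.
$$
So $(I-AR)x_n\to0$ and $I-AR$ is not invertible. \qed

\subsection{Proof of Corollary~\ref{no}}

We follow the argument of \cite[Proposition~1.2]{Shk}. Choose $z>0$
with $z^2/(1+z)=\epsilon$; then $z>\epsilon$. As $T^2=0$, we have
$R=-z^{-2}(T+zI)$. By Theorem~\ref{ex}, $\|R\|=\epsilon^{-1}$ and this
norm is not attained. In particular, $z$ lies in the left side of
(\ref{ps}).

Suppose that $z\in\sigma(T+A)$ with $\|A\|\leq\epsilon$. Since $A-zI$
is invertible and $T$ is compact, the Fredholm alternative yields
$x\neq0$ with $(T+A-zI)x=0$. Then $x=-RAx$, so $Ax\neq0$ and
$\|x\|<\epsilon^{-1}\|Ax\|\leq\|x\|$, which is absurd. \qed

\section{Concluding remarks}

\noindent{\bf 1.} \ On a Hilbert space, $\|x+Tx\|^2-\|x\|^2$ is the
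quadratic form of the compact operator $T+T^*+T^*T$, and
Lemma~\ref{cont} serves as a substitute for this fact. The
cancellation in that lemma is the one behind the Brezis--Lieb lemma
\cite{BL} and \cite[Lemma~3.2]{Shk}. The use of a strict inequality
such as $\|S\|>a$ to recover an extremal is familiar from the calculus
of variations \cite{BN}.

\bigskip
\noindent{\bf 2.} \ The simplification lies mainly in
Theorems~\ref{main} and~\ref{ex}. In Theorem~\ref{pq} the splitting of
norms is itself the hypothesis, so our estimate is close to those in
\cite{Shk,PT,JMR}. There the only saving is that one inequality
replaces the two separate arguments about the weak limit.

\bigskip
\noindent{\bf 3.} \ The example can be placed on any infinite
dimensional Banach space. Write the space as $\K^2\oplus W$. Take a
separable infinite dimensional subspace $W_0\subseteq W$ and norm one
functionals $f_n\in W^*$ separating the points of $W_0$. Then
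$\nu(w)={\rm dist}(w,W_0)+\sum_n2^{-n}|f_n(w)|$ is a continuous norm
on $W$, and $\nu(w_n)\to0$ for unit vectors $w_n\in W_0$ annihilated
by $f_1,\dots,f_n$. The proof of Theorem~\ref{ex} now applies to
$$
\|(s,t,w)\|=\max\{|s|+|t|/2+\nu(w),\ |t|+\|w\|\},\qquad
T(s,t,w)=(0,s,0),
$$
with $(1,0,w_n)$ in place of $e_1+e_n$.

\end{document}
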